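\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\obs}{\mathrm{obs}}

\title{Global Carleman estimates for waves\\ from the classical multiplier identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global Carleman estimates of Baudouin, de Buhan and Ervedoza for the wave equation with a bounded potential. The weight, the geometric assumptions and the class of functions are theirs, and the pointwise terms in time are included. The proof applies the unweighted multiplier identity of Lions and Komornik to the conjugated function. The weight enters the integrations by parts only through a potential, and positivity reduces to a quadratic inequality in one real variable. No cut-off function, Gr\"onwall argument or weighted Poincar\'e inequality is needed, and the threshold for the second Carleman parameter is explicit. We then recover the applications to controllability and to the reconstruction of a potential.
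\end{abstract}

\section{Introduction}

This article simplifies the proof of the Carleman estimates of Baudouin, de Buhan and Ervedoza \cite[Theorems 1.1 and 1.2]{BdBE}. We deduce them from the classical multiplier identity, thanks to two observations:
\begin{itemize}
\item Up to a negligible term, the conjugated wave operator is a wave operator with a potential, plus a positive function times the classical multiplier;
\item This potential contributes with the right sign to the multiplier identity, both inside the cylinder and at its two ends.
\end{itemize}

\subsection{Setting}

We work with real-valued functions on a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge1$, with outward normal $\nu$, and write $\square=\partial_t^2-\Delta$. For a bounded interval $I$, consider the Hilbert space
\[
\cT(I)=\{z\in L^2(I;H^1_0(\Omega)) : \square z\in L^2(\Omega\times I)\},
\qquad
\|z\|_\cT^2=\|z\|^2_{L^2(I;H^1_0)}+\|\square z\|^2_{L^2(\Omega\times I)} .
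\]
Its elements have finite energy at every time and a square integrable flux $\partial_\nu z$, see Section \ref{SecDensity}. The question is to estimate $z$ from $\square z+pz$, where $p$ is bounded, and from the flux through a part $\Gamma_0$ of the boundary. The following assumptions are in force throughout.

\medskip
\noindent{\bf Geometric and time conditions:} For some $x_0\notin\overline\Omega$ and $\beta\in(0,1)$,
\begin{gather}
\Gamma_0\supset\{x\in\partial\Omega : (x-x_0)\cdot\nu(x)\ge0\},\label{Gamma}\\
\beta T>R:=\sup_{x\in\Omega}|x-x_0|.\label{Time}
\end{gather}

\noindent{\bf Weight functions:} With $r=\inf_\Omega|x-x_0|>0$, we set
\begin{equation}\label{Weight}
\psi(x,t)=|x-x_0|^2-\beta t^2+C_0,\qquad \varphi=e^{\lambda\psi},
\qquad\text{for any fixed }\ \lambda\ge\frac1{(1-\beta)r^2}.
\end{equation}
The constant $C_0$ is arbitrary; in \cite{BdBE} it is chosen so that $\psi\ge1$. For $s>0$, the quantity to be estimated is
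\[
\cE_s(t)=\int_\Omega e^{2s\varphi(t)}\left(|\partial_tz(t)|^2+|\nabla z(t)|^2+s^2|z(t)|^2\right)dx .
\]

\begin{theorem}\label{Thm1}
There exist $s_1\ge1$ and $M>0$, depending only on $\Omega$, $T$ and $\varphi$, with the following property. If $\|p\|_{L^\infty(\Omega\times(-T,T))}\le m$ and $s\ge s_0(m):=s_1(1+m^{2/3})$, then every $z\in\cT(-T,T)$ satisfies
\begin{multline}\label{Carl1}
s\int_{-T}^T\cE_s(t)\,dt+s\,\cE_s(-T)+s\,\cE_s(T)\\
\le M\int_{-T}^T\!\int_\Omega e^{2s\varphi}|\square z+pz|^2\,dxdt
+Ms\int_{-T}^T\!\int_{\Gamma_0}e^{2s\varphi}|\partial_\nu z|^2\,d\sigma dt .
\end{multline}
\end{theorem}

\begin{theorem}\label{Thm2}
The constants $s_1$ and $M$ can be chosen so that, if $\|p\|_{L^\infty(\Omega\times(0,T))}\le m$ and $s\ge s_0(m)$, every $z\in\cT(0,T)$ with $z(0)=0$ satisfies
\begin{multline}\label{Carl2}
s^{1/2}\int_\Omega e^{2s\varphi(0)}|\partial_tz(0)|^2\,dx+s\int_0^T\cE_s(t)\,dt\\
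\le M\int_0^T\!\int_\Omega e^{2s\varphi}|\square z+pz|^2\,dxdt
+Ms\int_0^T\!\int_{\Gamma_0}e^{2s\varphi}|\partial_\nu z|^2\,d\sigma dt .
\end{multline}
\end{theorem}

Theorem \ref{Thm1} contains \cite[Theorem 1.1]{BdBE}. Theorem \ref{Thm2} contains both estimates of \cite[Theorem 1.2]{BdBE}, the one on $(-T,T)$ being obtained by restricting $z$ to $(0,T)$. The exponent $2/3$ in $s_0(m)$ is the usual one, see \cite{DZZ}.

Let us compare our argument with the existing ones. The proof in \cite{BdBE}, which follows \cite{Im,Baudouin}, first treats functions whose Cauchy data vanish at $t=\pm T$. The conjugated operator is split with the help of an auxiliary parameter, and the product of the two main parts is expanded into nine weighted integrals. The vanishing condition is then removed by a cut-off in time, weighted energy estimates, Gr\"onwall's lemma and a weighted Poincar\'e inequality. Other proofs of estimates of this kind start from a pointwise weighted identity \cite{Zhang,FLZ}. In both approaches the multiplier contains the weight, which is differentiated again at each integration by parts. Here the multiplier is
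\[
(x-x_0)\cdot\nabla+\beta t\,\partial_t+\frac{n-1}2 ,
\]
which contains neither $s$ nor $\lambda$. The second order terms are thus exactly those of the free wave equation, and the terms at $t=\pm T$ come out of the same identity.

The ingredients have precedents. Lemma \ref{LemMult} is the multiplier identity of Ho and Lions \cite{Ho,Lions}, of Rellich--Morawetz type, written with a potential. Its use with the constant $(n-1)/2$ and the bound \eqref{Komornik} are due to Komornik \cite{Komornik}. The idea of testing a conjugated wave equation against a multiplier free of the large parameter is taken from Alexakis and Shao \cite{AS}, who build on \cite{IK}; see also \cite{ESV}. The weights in \cite{AS} are functions of $|x|^2-t^2$ outside the light cone, which corresponds to $\beta=1$, and the gradient is not controlled. Shao \cite{Shao} recovers it in that region through a warped metric.

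The favorable sign of the terms at $t=\pm T$ was used by Baudouin, de Buhan and Ervedoza in the later work \cite[Section 2.2]{BdBE17}, for the weight $e^{s\psi}$. That estimate has an additional observation of $z$ on $\{\beta|t|>|x-x_0|\}$ in its right hand side. Cut-off functions are also avoided in \cite{HIY}, where the terms at $t=\pm T$ stay in the right hand side. Finally, the trace at $t=0$ is obtained by testing against the time derivative of the conjugated function, as in \cite{BdBE}. Our contribution is to combine these ideas so that the classical identity alone gives Theorems \ref{Thm1} and \ref{Thm2} on the whole cylinder.

\subsection{Applications to controllability}

For completeness, we also derive the two applications given in \cite{BdBE}. The first one concerns controls built by the duality method of \cite{FI}. Given $(y_0,y_1)\in L^2(\Omega)\times H^{-1}(\Omega)$, let $Z$ minimize over $\cT(-T,T)$ the functional
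\[
K_{s,p}(z)=\frac1{2s}\int_{-T}^T\!\int_\Omega e^{2s\varphi}|\square z+pz|^2\,dxdt
+\frac12\int_{-T}^T\!\int_{\Gamma_0}e^{2s\varphi}|\partial_\nu z|^2\,d\sigma dt+\ell(z),
\]
where $\ell(z)=\int_\Omega y_0\,\partial_tz(-T)\,dx-\langle y_1,z(-T)\rangle_{H^{-1},H^1_0}$. Set
\[
Y=s^{-1}e^{2s\varphi}(\square+p)Z,\qquad U=e^{2s\varphi}\partial_\nu Z|_{\Gamma_0},\qquad
\xi[p]=\big(s^{1/2}e^{-s\varphi}Y,\ e^{-s\varphi}U\big).
\]

\begin{corollary}\label{CorControl}
For $\|p\|_{L^\infty}\le m$ and $s\ge s_0(m)$, the minimizer $Z$ exists and is unique. The function $Y$ solves $(\square+p)Y=0$ with boundary value $U\mathbf 1_{\Gamma_0}$, starts from $(y_0,y_1)$ at time $-T$ and reaches $(0,0)$ at time $T$. For two such potentials $p^a$ and $p^b$,
\begin{equation}\label{ControlEst}
\|\xi[p^a]-\xi[p^b]\|_{L^2\times L^2}
\le\sqrt{2M}\,s^{-3/2}\,\|p^a-p^b\|_{L^\infty}\,\|\xi[p^b]\|_{L^2\times L^2}.
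\end{equation}
\end{corollary}

Multiplying \eqref{ControlEst} by the inequality $\|\xi[p^a]-\xi[p^b]\|\le\|\xi[p^a]\|+\|\xi[p^b]\|$ gives \cite[Theorem 1.3]{BdBE}.

\subsection{Applications to inverse problems}

For $q\in L^\infty(\Omega)$, let $W[q]$ solve $(\square+q)W=h$ in $\Omega\times(0,T)$, the source $h$, the Dirichlet data and the initial data $(W_0,W_1)$ being fixed. One seeks an unknown potential $Q$ from the flux of $W[Q]$ on $\Gamma_0\times(0,T)$. For square integrable $\mu$ and $g$, let $Z[q,\mu,g]$ minimize
\[
J(z)=\frac1{2s}\int_0^T\!\int_\Omega e^{2s\varphi}|\square z+qz-g|^2\,dxdt
+\frac12\int_0^T\!\int_{\Gamma_0}e^{2s\varphi}|\partial_\nu z-\mu|^2\,d\sigma dt
\]
over $\cT^+=\{z\in\cT(0,T): z(0)=0\}$. With $T_m$ the truncation to $[-m,m]$, the algorithm of \cite{BdBE} reads
\[
q^0=0,\qquad \mu^k=\partial_t\partial_\nu\big(W[q^k]-W[Q]\big),\qquad
q^{k+1}=T_m\Big(q^k+\frac{\partial_tZ[q^k,\mu^k,0](0)}{W_0}\Big).
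\]

\begin{corollary}[{\cite[Theorems 1.4 and 1.5]{BdBE}}]\label{CorInverse}
For $\|q\|_{L^\infty}\le m$ and $s\ge s_0(m)$, the minimizers $Z^j=Z[q,\mu,g^j]$, $j\in\{a,b\}$, exist, are unique, and satisfy
\begin{equation}\label{DepG}
s^{1/2}\int_\Omega e^{2s\varphi(0)}|\partial_t(Z^a-Z^b)(0)|^2\,dx
\le M\int_0^T\!\int_\Omega e^{2s\varphi}|g^a-g^b|^2\,dxdt .
\end{equation}
If $\|Q\|_{L^\infty}\le m$, $W[Q]\in H^1(0,T;L^\infty(\Omega))$ and $|W_0|\ge\alpha>0$, then
\begin{equation}\label{Contraction}
\int_\Omega e^{2s\varphi(0)}|q^{k+1}-Q|^2\,dx
\le\frac{M\|\partial_tW[Q]\|^2_{L^2(0,T;L^\infty)}}{\alpha^2s^{1/2}}
\int_\Omega e^{2s\varphi(0)}|q^k-Q|^2\,dx ,
\end{equation}
so that $q^k\to Q$ in $L^2(\Omega)$ for large $s$.
\end{corollary}

\subsection{Outline and notations}

Theorems \ref{Thm1} and \ref{Thm2} are proved in Section \ref{SecCarleman}. Sections \ref{SecControl} and \ref{SecInverse} contain the proofs of the two corollaries. From now on:
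\begin{itemize}
\item we translate $\Omega$ so that $x_0=0$, hence $r\le|x|\le R$ on $\overline\Omega$;
\item $C$ denotes positive constants independent of $s$, $m$, $p$ and $z$;
\item the measures $dx$, $dt$ and $d\sigma$ are omitted;
\item $X=x\cdot\nabla+\beta t\,\partial_t$, \ $D=x\cdot\nabla+\frac{n-1}2$, \ and \ $N=D+\beta t\,\partial_t=X+\frac{n-1}2$.
\end{itemize}

\section{Weighted estimates}\label{SecCarleman}

\subsection{Reduction to regular functions}\label{SecDensity}

We first spell out the usual density argument. It relies on well-posedness and hidden regularity for the Dirichlet problem, see \cite[Chapter I]{Lions} or \cite{LLT}: given Cauchy data in $H^1_0\times L^2$ at a time $t_0\in\overline I$ and a source in $L^2(\Omega\times I)$, the wave equation has a solution in $C(\overline I;H^1_0)\cap C^1(\overline I;L^2)$ with flux in $L^2(\partial\Omega\times I)$, and these norms are bounded by those of the data, uniformly in $t_0$.

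Let $z\in\cT(I)$. Expand $z=\sum z_j(t)e_j$ and $\square z=\sum g_j(t)e_j$ in an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_j=\omega_j^2e_j$. Then $z_j''+\omega_j^2z_j=g_j$, so $z_j\in H^2(I)$ and, with norms in $L^2(I)$,
\[
\|z_j'\|^2\le C\big(\|z_j\|\,\|z_j''\|+\|z_j\|^2\big)\le C\big((1+\omega_j^2)\|z_j\|^2+\|g_j\|^2\big).
\]
Summing over $j$, we find a time $t_0$ at which $\sum\big(\omega_j^2z_j(t_0)^2+z_j'(t_0)^2\big)\le C\|z\|_\cT^2$. The solution with these Cauchy data and source $\square z$ has coefficients $z_j$, so it equals $z$. Thus $\|z\|_\cT$ controls the energy of $z$ at all times and its flux, and every term of \eqref{Carl1} and \eqref{Carl2} is continuous on $\cT(I)$.

The partial sums of $\sum z_je_j$ converge to $z$ in $\cT(I)$, and they vanish at $t=0$ if $z$ does. It therefore suffices to prove both theorems for \emph{regular} functions, by which we mean elements of $H^2(I;C^2(\overline\Omega))$ vanishing on $\partial\Omega\times I$.

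\subsection{The multiplier identity}

No weight appears in the next lemma.

\begin{lemma}\label{LemMult}
Let $w$ be regular, $V\in C^1(\overline\Omega\times\overline I)$ and $L=\square+V$. Set
\[
E(t)=\frac12\int_\Omega\big(|\partial_tw|^2+|\nabla w|^2+Vw^2\big),\qquad
G(t)=\beta t\,E(t)+\int_\Omega\partial_tw\,Dw .
\]
Then, for almost every $t$,
\begin{equation}\label{Energy}
E'=\int_\Omega Lw\,\partial_tw+\frac12\int_\Omega(\partial_tV)\,w^2
\end{equation}
and
\begin{multline}\label{Mult}
G'+\frac{1-\beta}2\int_\Omega\big(|\partial_tw|^2+|\nabla w|^2\big)
-\frac12\int_\Omega\big((1+\beta)V+XV\big)w^2\\
=\int_\Omega Lw\,Nw+\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu w|^2 .
\end{multline}
Moreover, at any time at which $V\ge0$ in $\Omega$,
\begin{equation}\label{Komornik}
|G(t)-\beta t\,E(t)|\le R\,E(t).
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives \eqref{Energy}. The divergence theorem for the field $au^2x$ reads
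\begin{equation}\label{Div}
\int_\Omega a\,u\,Du=\frac12\int_{\partial\Omega}(x\cdot\nu)\,au^2-\frac12\int_\Omega(a+x\cdot\nabla a)\,u^2 .
\end{equation}
We use it with $(a,u)=(1,\partial_tw)$, $(1,\partial_{x_j}w)$ and $(V,w)$. Since $\nabla Dw=D\nabla w+\nabla w$, and since $w=\partial_tw=0$ and $\nabla w=(\partial_\nu w)\nu$ on $\partial\Omega$, we get
\begin{align*}
\int_\Omega\partial_t^2w\,Dw&=\frac d{dt}\int_\Omega\partial_tw\,Dw+\frac12\int_\Omega|\partial_tw|^2,\\
-\int_\Omega\Delta w\,Dw&=\int_\Omega\nabla w\cdot\nabla Dw-\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu w|^2
=\frac12\int_\Omega|\nabla w|^2-\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu w|^2,\\
\int_\Omega Vw\,Dw&=-\frac12\int_\Omega(V+x\cdot\nabla V)\,w^2 .
\end{align*}
By \eqref{Energy}, we also have
\[
\int_\Omega Lw\,\beta t\,\partial_tw=(\beta tE)'-\beta E-\frac12\int_\Omega\beta t\,(\partial_tV)\,w^2 .
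\]
The sum of these four identities is \eqref{Mult}. Finally, \eqref{Div} gives $\int_\Omega w\,Dw\le0$. Hence, in $L^2(\Omega)$,
\[
\|Dw\|\le\big\|Dw-\tfrac{n-1}2w\big\|=\|x\cdot\nabla w\|\le R\|\nabla w\|,
\]
and \eqref{Komornik} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The estimate with pointwise terms in times $\pm T$}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $z$ be regular. With Theorem \ref{Thm2} in mind, we treat two cases at once: either $I=(-T,T)$, or $I=(0,T)$ and $z(0)=0$.

\medskip
\noindent{\bf Step 1. Conjugation.} Set
\[
w=e^{s\varphi}z,\qquad \rho=2s\lambda\varphi,\qquad \kappa=\beta^2t^2-|x|^2,\qquad V=\rho^2\kappa,
\]
and let $L$, $E$, $G$ be as in Lemma \ref{LemMult}. We have $s/C\le\rho\le Cs$ and $X\psi=-2\kappa$, and
\begin{equation}\label{Xrho}
X\rho=-2\lambda\kappa\rho,\qquad X\kappa=2\beta\kappa-2(1-\beta)|x|^2 .
\end{equation}
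Conjugation acts on first derivatives by
\begin{equation}\label{Conj}
e^{s\varphi}\partial_tz=(\partial_t+\rho\beta t)w,\qquad e^{s\varphi}\nabla z=(\nabla-\rho x)w .
\end{equation}
Applying these rules twice gives $e^{s\varphi}\square z=Lw+2\rho Xw+\big(X\rho+(n+\beta)\rho\big)w$, that is,
\begin{equation}\label{Key}
Lw+2\rho\,Nw=f,\qquad f:=e^{s\varphi}(\square z+pz)-\big(p+\rho(1+\beta-2\lambda\kappa)\big)w .
\end{equation}

\medskip
\noindent{\bf Step 2. Signs in the multiplier identity.} We inspect the terms of \eqref{Mult}. First, squaring \eqref{Key} gives
\[
Lw\,Nw\le\frac{f^2-|Lw|^2}{4\rho}.
\]
Second, $2\lambda\kappa^2-\frac{1+3\beta}2\kappa\ge2\lambda\kappa^2-2|\kappa|\ge-\frac1{2\lambda}$. By \eqref{Xrho} and the choice of $\lambda$ in \eqref{Weight}, the coefficient of $w^2$ therefore satisfies
\begin{equation}\label{Positive}
-\frac12\big((1+\beta)V+XV\big)
=\rho^2\Big(2\lambda\kappa^2-\frac{1+3\beta}2\,\kappa+(1-\beta)|x|^2\Big)
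\ge\frac{1-\beta}2\,r^2\rho^2 .
\end{equation}
Third, by \eqref{Time},
\begin{equation}\label{VT}
V(\cdot,\pm T)\ge\rho^2(\beta^2T^2-R^2)\ge s^2/C,
\end{equation}
so \eqref{Komornik} yields $\pm G(\pm T)\ge(\beta T-R)E(\pm T)\ge0$. Also $G(0)=0$ when $z(0)=0$. Hence $\int_IG'\ge(\beta T-R)B$, where $B=E(T)+E(-T)$ if $I=(-T,T)$, and $B=E(T)$ if $I=(0,T)$. Lastly, $x\cdot\nu\le R\,\mathbf 1_{\Gamma_0}$ on $\partial\Omega$ by \eqref{Gamma}.

Integrating \eqref{Mult} over $I$, we obtain
\begin{multline}\label{Main}
(\beta T-R)B+\frac{1-\beta}2\int_I\!\int_\Omega\big(|\partial_tw|^2+|\nabla w|^2+r^2\rho^2w^2\big)
+\int_I\!\int_\Omega\frac{|Lw|^2}{4\rho}\\
\le\int_I\!\int_\Omega\frac{f^2}{4\rho}+\frac R2\int_I\!\int_{\Gamma_0}|\partial_\nu w|^2 .
\end{multline}

\medskip
\noindent{\bf Step 3. Return to $z$.} We have $\partial_\nu w=e^{s\varphi}\partial_\nu z$ on $\partial\Omega$, and
\[
\frac{f^2}{4\rho}\le\frac Cs\,e^{2s\varphi}|\square z+pz|^2+C\Big(\frac1s+\frac{m^2}{s^3}\Big)\rho^2w^2 .
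\]
If $s\ge s_1(1+m^{2/3})$ with $s_1$ large, the last term is absorbed by the left hand side of \eqref{Main}. Thus
\begin{equation}\label{Final}
B+\int_I\!\int_\Omega\Big(|\partial_tw|^2+|\nabla w|^2+s^2w^2+\frac1s|Lw|^2\Big)\le C\|z\|_\obs^2,
\end{equation}
where
\[
\|z\|_\obs^2=\frac1s\int_I\!\int_\Omega e^{2s\varphi}|\square z+pz|^2+\int_I\!\int_{\Gamma_0}e^{2s\varphi}|\partial_\nu z|^2 .
\]
By \eqref{Conj}, $\cE_s(t)\le C\int_\Omega(|\partial_tw|^2+|\nabla w|^2+s^2w^2)$ for every $t$. In particular $\cE_s(\pm T)\le CE(\pm T)$, by \eqref{VT}. Multiplying \eqref{Final} by $s$, with $I=(-T,T)$, gives \eqref{Carl1}.
\end{proof}

\subsection{The estimate with a pointwise term in time $0$}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Take $I=(0,T)$ above. Then \eqref{Final} already bounds the second term of \eqref{Carl2}. Since $w(0)=0$, the first term equals $2s^{1/2}E(0)$. From \eqref{Energy}, the bound $|\partial_tV|\le Cs^2$ and \eqref{Final},
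\[
E(0)\le E(T)+\int_0^T\!\int_\Omega\Big(s^{-1/2}|Lw|^2+s^{1/2}|\partial_tw|^2+Cs^2w^2\Big)
\le Cs^{1/2}\|z\|^2_\obs .\qedhere
\]
\end{proof}

\section{Application to a controllability problem}\label{SecControl}

This section and the next one use the variational arguments of \cite{BdBE}, which we phrase with orthogonal projections. Define
\[
A_pz=\big(s^{-1/2}e^{s\varphi}(\square+p)z,\ e^{s\varphi}\partial_\nu z|_{\Gamma_0}\big)
\in L^2(\Omega\times I)\times L^2(\Gamma_0\times I),
\]
so that $\|A_pz\|=\|z\|_\obs$. For fixed $s\ge s_0(m)$, this operator is bounded on $\cT(-T,T)$ and on $\cT^+$ by Section \ref{SecDensity}, and bounded below by Theorems \ref{Thm1} and \ref{Thm2}. On both spaces it is thus injective with closed range.

\begin{proof}[Proof of Corollary \ref{CorControl}]
We have $K_{s,p}(z)=\frac12\|A_pz\|^2+\ell(z)$ with $\ell$ continuous. So there is a unique minimizer $Z$, and $\xi[p]=A_pZ$ satisfies
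\begin{equation}\label{EL}
\langle\xi[p],A_pz\rangle=\int_{-T}^T\!\int_\Omega Y(\square+p)z+\int_{-T}^T\!\int_{\Gamma_0}U\,\partial_\nu z=-\ell(z),
\qquad z\in\cT(-T,T).
\end{equation}
For $z$ with zero Cauchy data at time $T$, this is the definition by transposition of the solution $Y$ with data $(y_0,y_1)$ and $U\mathbf 1_{\Gamma_0}$. Letting the Cauchy data of $z$ at time $T$ vary then gives $Y(T)=\partial_tY(T)=0$.

Write $A_j$, $Z^j$, $\xi^j$ for the objects attached to $p^j$, and $\varepsilon=M^{1/2}s^{-3/2}\|p^a-p^b\|_{L^\infty}$. Theorem \ref{Thm1} gives $s\|e^{s\varphi}z\|_{L^2}\le M^{1/2}\|A_jz\|$, hence
\[
\|(A_a-A_b)z\|\le\varepsilon\|A_jz\|,\qquad j\in\{a,b\}.
\]
By \eqref{EL}, $\langle\xi^a-\xi^b,A_az\rangle=\langle\xi^b,(A_b-A_a)z\rangle$. The projection of $\xi^a-\xi^b$ on the range of $A_a$ therefore has norm at most $\varepsilon\|\xi^b\|$. Since $\xi^a-\xi^b=A_a(Z^a-Z^b)+(A_a-A_b)Z^b$, the orthogonal component has norm at most $\|(A_a-A_b)Z^b\|\le\varepsilon\|\xi^b\|$. This proves \eqref{ControlEst}.
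\end{proof}

\section{Application to an inverse problem}\label{SecInverse}

\begin{proof}[Proof of Corollary \ref{CorInverse}]
A function $Z$ minimizes $J$ exactly when $A_qZ$ is the orthogonal projection of $(s^{-1/2}e^{s\varphi}g,e^{s\varphi}\mu)$ on $A_q\cT^+$. This gives existence, uniqueness and the bound $s\|A_q(Z^a-Z^b)\|^2\le\|e^{s\varphi}(g^a-g^b)\|_{L^2}^2$. Estimate \eqref{DepG} then follows from Theorem \ref{Thm2}.

Let $z^k\in\cT^+$ be the solution of
\[
(\square+q^k)z^k=g^k:=(Q-q^k)\,\partial_tW[Q],\qquad \partial_tz^k(0)=(Q-q^k)W_0 .
\]
Its primitive $u=\int_0^tz^k$ solves $(\square+q^k)u=(Q-q^k)W[Q]$ with zero initial and boundary data, so $u=W[q^k]-W[Q]$. Hence $\partial_\nu z^k=\mu^k$, and $z^k=Z[q^k,\mu^k,g^k]$ because the corresponding functional vanishes at $z^k$. As $T_m$ is $1$-Lipschitz and fixes $Q$,
\[
\alpha\,|q^{k+1}-Q|\le\big|\partial_tZ[q^k,\mu^k,0](0)-\partial_tz^k(0)\big| .
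\]
We apply \eqref{DepG} with $g^a=0$ and $g^b=g^k$. Since $\varphi(t)\le\varphi(0)$, this gives \eqref{Contraction}.
\end{proof}

\section{Conclusion}

{\bf On the assumptions.} Each hypothesis fixes one sign in \eqref{Mult}. The inequality $\beta<1$ handles the first order terms, \eqref{Gamma} the lateral boundary, and \eqref{Time} the two ends of the cylinder. The condition $x_0\notin\overline\Omega$ and the lower bound on $\lambda$ serve only in \eqref{Positive}.

\medskip
\noindent{\bf On the second exponential.} Its role is to produce the term $2\lambda\kappa^2$ in \eqref{Positive}. For the weight $e^{s\psi}$, the function $\rho$ is constant and this term is absent. The coefficient of $w^2$ is then positive where $\kappa\le0$, but may be negative elsewhere. This accounts for the additional observation on $\{\beta|t|>|x-x_0|\}$ in \cite{BdBE17}.

\end{document}
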